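\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting CM points on the reduction of the Drinfeld modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Alvarado and P\'erez-Pi\~na on the distribution of rank $2$ CM Drinfeld modules along the analytic reduction of the Drinfeld modular curve. The proof counts square roots of the discriminant modulo polynomials of given degree. It treats all discriminants together, and its error term is uniform in the component.
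\end{abstract}

\maketitle

\section{Introduction}

The analytic reduction of the Drinfeld modular curve is an infinite chain of projective lines. Alvarado and P\'erez-Pi\~na \cite{AP} found the limiting proportion of CM points of discriminant $D$ that land on each line, or on each crossing, with an error $O(|D|^{-1/4+\eps})$. In this article we obtain their results by counting these points directly. We first describe the earlier work.

The classical model is Duke's theorem \cite{Duke} on the equidistribution of Heegner points, and the proof in \cite{AP} follows that model. It uses two spectral decompositions, for the vertices and for the edges of a quotient of the Bruhat--Tits tree. For square-free $D$, the Weyl sums of Eisenstein series are then estimated through a Lindel\"of bound and a lower bound for class numbers. General $D$ is reached with Hecke operators. Saettone \cite{Sae} has since proved weak* equidistribution on Drinfeld--Stuhler curves of any level, using Waldspurger's formula.

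The work closest to ours in method is that of Shende and Tsimerman \cite[Theorem 1.1]{ST}. They show that the pushforwards of the line bundles on a smooth hyperelliptic curve equidistribute among rank $2$ bundles on $\mathbb{P}^1$. This is a geometric counterpart of the square-free case, stated without a rate. They already read the distribution off a zeta function and apply the Riemann hypothesis for curves, and we follow that idea. We replace their special divisors by roots of a quadratic congruence, which can be counted as easily for an arbitrary order as for a maximal one.

To state the results, fix an odd prime power $q$. Put $A=\F_q[T]$, $k=\F_q(T)$ and $k_\infty=\F_q((T^{-1}))$, and let $\C_\infty$ be a completed algebraic closure of $k_\infty$, with $|T|=q$. With $\Omega=\C_\infty\smallsetminus k_\infty$ and $\Gamma=\PGL_2(A)$, the isomorphism classes of rank $2$ Drinfeld $A$-modules over $\C_\infty$ form the space $Y(\C_\infty)=\Gamma\backslash\Omega$. The analytic reduction $\Omega\to\overline\Omega$ induces a map
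\[\red\colon Y(\C_\infty)\to\Gamma\backslash\overline\Omega.\]
Its target is a chain of irreducible components $C_0,C_1,\dots$, in which $C_n$ meets $C_{n+1}$ at a point $c_{n+1}$.

Throughout, $D\in A$ has degree $d\geq1$ and is not a square in $k_\infty$. Thus either $d$ is odd, or $D$ is \emph{inert}: $d$ is even and the leading coefficient is a non-square. We factor $D=D_Kf^2$ with $D_K$ square-free and $f$ monic. Let $\CM(D)\subseteq Y(\C_\infty)$ consist of the modules with endomorphism ring $\Ocal_D=A[\sqrt D]$, and set
\[h=\#\CM(D),\qquad \mu_D(X)=\frac{\#\big(\CM(D)\cap\red^{-1}(X)\big)}{h}.\]
The following three statements hold for every $n\geq0$ and $\eps>0$, with implied constants depending only on $q$ and $\eps$. The first covers the inert discriminants with $k(\sqrt D)\neq\F_{q^2}(T)$.

\begin{maintheorem}\label{thmA}
If $D$ is inert and $\deg D_K>0$, then
\[\mu_D(C_n)=\theta_n+O\big(q^{-n/2}|D|^{-1/4+\eps}\big),\]
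where $\theta_0=\dfrac{q-1}{2q}$ and $\theta_n=\dfrac{q^2-1}{2q^{n+1}}$ for $n\geq1$.
\end{maintheorem}

For orders in $\F_{q^2}(T)$, every other component is missed.

\begin{maintheorem}\label{thmB}
Suppose that $\deg D_K=0$. If $n\not\equiv\deg f\pmod 2$, then $\mu_D(C_n)=0$. Otherwise
\[\mu_D(C_n)=2\theta_n+O\big(q^{-n/2}|D|^{-1/4+\eps}\big).\]
\end{maintheorem}

In odd degree, the CM points reduce to the crossings.

\begin{maintheorem}\label{thmC}
If $\deg D$ is odd, then
\[\mu_D(c_{n+1})=\frac{q-1}{q^{n+1}}+O\big(q^{-n/2}|D|^{-1/4+\eps}\big).\]
\end{maintheorem}

\begin{remark}
These are Theorems A, B and C of \cite{AP}, sharpened by the factor $q^{-n/2}$ and the uniformity in $n$. The versions for square-integrable test functions, Theorems A$'$, B$'$ and C$'$ there, are recovered in Corollary \ref{cor:L2}.
\end{remark}

\subsection*{Overview of the article}
In Section \ref{sec:red} we describe CM points by pairs $(a,b)$ with $b^2\equiv D\pmod a$, in such a way that the reduction depends only on $\deg a$. In Section \ref{sec:count} we show that the number of pairs with $\deg a=m$ is close to $\kappa q^m$, where $\kappa$ does not depend on $m$. (In the setting of Theorem \ref{thmB}, only even $m$ occur.) A crude bound is enough at the primes dividing $D$, so the conductor needs no separate treatment. In Section \ref{sec:proof} we divide by the sum over $m$. The constant $\kappa$ cancels, so no class number formula is needed, and the limits come out as normalized geometric progressions.

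Apart from the standard description of $Y(\C_\infty)$ and its reduction, the only non-elementary result we quote is Weil's Riemann hypothesis for curves. All the function field proofs mentioned above also rest on it. No result of \cite{AP} is used.

\section{Reduction of CM points and quadratic congruences}\label{sec:red}

\subsection{Lattices and the building map}
A \emph{lattice} is a discrete free $A$-submodule of $\C_\infty$ of rank $2$. By Drinfeld's uniformization \cite{Dri}, the points of $Y(\C_\infty)$ are the homothety classes of lattices, with $\Gamma z$ corresponding to $A+Az$. The endomorphism ring attached to $\Lambda$ is its ring of multipliers $\{\xi\in\C_\infty:\xi\Lambda\subseteq\Lambda\}$.

The reduction is described as follows; see \cite[\S\S1.4--1.5]{GR} and \cite[II.1.6]{Ser}. The real points of the Bruhat--Tits tree are the norms on $k_\infty^2$ up to scaling. The norms
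\[\nu_t(x,y)=\max\{q^t|x|,|y|\},\qquad t\geq0,\]
form a half-line that meets each $\Gamma$-orbit once. The $\Gamma$-equivariant building map sends $z\in\Omega$ to the norm $(x,y)\mapsto|xz+y|$. If this norm is in the orbit of $\nu_t$, we say that $\Gamma z$ has \emph{position} $t$. Then $\red(\Gamma z)$ lies on $C_n$ and on no other component if $t=n$, and it equals $c_{n+1}$ if $n<t<n+1$.

\subsection{CM points of given position}
Call $(a,b)\in A^2$ \emph{admissible} if
\[a\text{ is monic},\qquad |b|<|a|,\qquad c:=(D-b^2)/a\in A,\qquad \gcd(a,b,c)=1.\]
Let $N_m$ be the number of admissible pairs with $\deg a=m$, and let $M(t)$ be the number of points of $\CM(D)$ of position $t$. Put $w(0)=1/(q+1)$, and $w(t)=1$ for $t>0$. The next proposition is a form of Gauss's reduction theory, which Artin \cite{Art} carried over to $A$; compare \cite[\S2.2]{AABP}.

\begin{proposition}\label{prop:dict}
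Every point of $\CM(D)$ has position $t=d/2-m$ for some integer $0\leq m\leq d/2$. For each such $t$ we have $M(t)=w(t)N_m$.
\end{proposition}

\begin{proof}
Call a lattice \emph{normalized} if $1$ is one of its shortest non-zero vectors. Such a lattice meets $k$ in $A$. It therefore equals $A+Az$, with $z$ unique up to $z\mapsto\alpha z+\beta$, where $\alpha\in\F_q^\times$ and $\beta\in A$. If $\sqrt D$ is a multiplier, then $\sqrt D=az-b$ with $a,b\in A$, and exactly one choice of $z$ gives
\begin{equation}\label{eq:z}
z=\frac{b+\sqrt D}{a},\qquad a\text{ monic},\quad |b|<|a|.
\end{equation}

Conversely, let $\Lambda=A+Az$ for any $a,b\in A$ as in \eqref{eq:z}, and put $c=(D-b^2)/a\in k$. Every multiplier of $\Lambda$ lies in $k(\sqrt D)$, and for $x,y\in k$,
\[x+y\sqrt D=(x-yb)+ya\,z,\qquad (x+y\sqrt D)z=yc+(x+yb)z.\]
As $q$ is odd, $x+y\sqrt D$ is a multiplier if and only if $x,ya,yb,yc\in A$. So the ring of multipliers is $\Ocal_D$ exactly when $Aa+Ab+Ac=A$, that is, when $(a,b)$ is admissible.

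For $x,y\in k_\infty$, the leading terms of $x^2$ and $Dy^2$ cannot cancel, so $|x+y\sqrt D|=\max\{|x|,q^{d/2}|y|\}$. In particular $\Ocal_D^\times=\F_q^\times$. With $t=d/2-\deg a$, we also get
\[|xz+y|=\max\{q^t|x|,\,|y+xb/a|\}.\]
If $t<0$, then $|z|<1$ and $\Lambda$ is not normalized. If $t\geq0$, then $|b/a|<q^t$ gives $|xz+y|=\nu_t(x,y)$. In this case $\Lambda$ is normalized and has position $t$. It has $q-1$ shortest vectors if $t>0$, and $q^2-1$ if $t=0$.

Thus the normalized lattices with ring of multipliers $\Ocal_D$ correspond bijectively to the admissible pairs with $\deg a\leq d/2$. Those in the class of a given $\Lambda$ are the $\omega^{-1}\Lambda$, where $\omega$ runs over the shortest vectors of $\Lambda$ modulo $\Ocal_D^\times=\F_q^\times$. Hence each class of position $t$ is counted $1/w(t)$ times.
\end{proof}

\subsection{The limit measures}
Put $e=1$ if $\deg D_K>0$, and $e=2$ if $\deg D_K=0$. Define
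\[S=\{t\in d/2+e\Z: t\geq0\},\qquad W=\sum_{t\in S}w(t)q^{-t},\qquad p(t)=\frac{w(t)q^{-t}}{W}.\]
We shall prove the three theorems in the following common form.

\begin{theorem}\label{thm:main}
Every point of $\CM(D)$ has its position in $S$, and for $t\in S$ and $\eps>0$,
\[\frac{M(t)}{h}=p(t)+O_{q,\eps}\big(q^{-t/2}|D|^{-1/4+\eps}\big).\]
\end{theorem}

Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} follow on summing the geometric series $W$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l|l|l}
\text{Case}&S&W&p\\\hline
\text{A}&\{0,1,2,\dots\}&\frac1{q+1}+\frac1{q-1}=\frac{2q}{q^2-1}&p(n)=\theta_n\\
\text{B, $\deg f$ even}&\{0,2,4,\dots\}&\frac1{q+1}+\frac1{q^2-1}=\frac{q}{q^2-1}&p(n)=2\theta_n\\
\text{B, $\deg f$ odd}&\{1,3,5,\dots\}&\frac{q}{q^2-1}&p(n)=2\theta_n\\
\text{C}&\{\frac12,\frac32,\frac52,\dots\}&\frac{\sqrt q}{q-1}&p(n+\frac12)=\frac{q-1}{q^{n+1}}
\end{array}
\]

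\begin{corollary}\label{cor:L2}
For $F\in L^2(S,p)$ and $\eps>0$,
\[\Big|\frac1h\sum_{t\in S}F(t)M(t)-\sum_{t\in S}F(t)p(t)\Big|\ll_{q,\eps}\|F\|_{L^2(S,p)}\,|D|^{-1/4+\eps}.\]
\end{corollary}

\begin{proof}
We have $p(t)\asymp q^{-t}$. Use Theorem \ref{thm:main} with $\eps/2$ for $t\leq d/2$, and $M(t)=0$ for $t>d/2$. This gives
\[\sum_{t\in S}\frac{(M(t)/h-p(t))^2}{p(t)}\ll d\,|D|^{-1/2+\eps}+|D|^{-1/2}\ll|D|^{-1/2+2\eps}.\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Counting admissible pairs}\label{sec:count}

In this section we show that $N_m$ is nearly a geometric progression. The letter $P$ denotes a monic irreducible polynomial, $v_P$ is its valuation, and $\chi(P)=\big(\frac{D_K}{P}\big)$ is the quadratic residue symbol.

\subsection{The generating series}
For monic $a$, let $\rho(a)$ be the number of $b$ such that $(a,b)$ is admissible.

\begin{lemma}\label{lem:rho}
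The function $\rho$ is multiplicative. Moreover, for $j\geq1$:
\begin{enumerate}
\item $\rho(P^j)=1+\chi(P)$ if $P\nmid D$;
\item $\rho(P^j)\leq2|P|^{j/2}$ for every $P$;
\item $\rho(P^j)=0$ if $e=2$ and $j\deg P$ is odd.
\end{enumerate}
In particular, $N_m=0$ unless $e\mid m$.
\end{lemma}

\begin{proof}
Admissibility asks that, for each prime power $P^j$ exactly dividing $a$,
\begin{equation}\label{eq:local}
v_P(b^2-D)\geq j,\quad\text{with equality if }P\mid b.
\end{equation}
This depends only on $b$ modulo $P^j$, since for $P\mid b$ that residue determines $b^2$ modulo $P^{j+1}$. So $\rho$ is multiplicative by the Chinese remainder theorem, and (1) is Hensel's lemma.

If $b_0$ and $b$ both satisfy \eqref{eq:local}, then $P^j\mid(b-b_0)(b+b_0)$, so $b\equiv\pm b_0\pmod{P^{\lceil j/2\rceil}}$. This gives (2).

In (3), the constant $D_K$ remains a non-square modulo $P$, because $\deg P$ is odd. Hence $v_P(b^2-D_Kf^2)=2\min\{v_P(b),v_P(f)\}$. If this even number is at least the odd number $j$, then it exceeds $j$ and $P\mid b$. So \eqref{eq:local} fails.
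\end{proof}

We now form the Euler product of $\rho$, as is classical over $\Z$ (see for instance \cite{Hoo}). Let $u$ be a formal variable, write $u_P=u^{\deg P}$, and put
\[L(u)=\prod_P\frac1{1-\chi(P)u_P},\qquad B_P(u)=\frac{1-\chi(P)u_P}{1+u_P}\sum_{j\geq0}\rho(P^j)u_P^j.\]
Lemma \ref{lem:rho}(1) says that $B_P=1$ for $P\nmid D$. From $\prod_P(1-u_P)=1-qu$ we get $\prod_P(1+u_P)=(1-qu^2)/(1-qu)$, and therefore
\[\sum_{m\geq0}N_mu^m=\frac{1-qu^2}{1-qu}\,L(u)\prod_{P\mid D}B_P(u).\]
If $e=2$, then $\chi(P)=(-1)^{\deg P}$ and $L(u)=1/(1+qu)$. Set $L^*=L$ if $e=1$, and $L^*=1$ if $e=2$. In both cases,
\begin{equation}\label{eq:gen}
\sum_{m\geq0}N_mu^m=\frac{H(u)}{1-(qu)^e},\qquad\text{where}\quad H(u)=(1-qu^2)\,L^*(u)\prod_{P\mid D}B_P(u).
\end{equation}

If $e=1$, then $L$ is the numerator of the zeta function of $k(\sqrt D)$, multiplied by $1+u$ when $D$ is inert. Weil's theorem \cite{Wei} (see also \cite[Chapters 5, 14 and 17]{Ros}) then states that
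\begin{equation}\label{eq:weil}
L(u)=\prod_{i=1}^{\deg D_K-1}(1-\alpha_iu),\qquad\alpha_i\in\C,\quad|\alpha_i|\leq\sqrt q.
\end{equation}

\subsection{Estimating the coefficients}
Fix $0<\delta<1/2$ and put $r=q^{-1/2-\delta}$. For a real power series $F=\sum F_ju^j$, let $\|F\|=\sum|F_j|r^j$. Then $\|FG\|\leq\|F\|\|G\|$. Since $r>1/q$, a series of finite norm converges absolutely at $1/q$, and $|F(1/q)|\leq\|F\|$.

\begin{lemma}\label{lem:H}
We have $\|H\|\ll_{q,\delta}|D|^{2\delta}$ and $H(1/q)\gg_{q,\delta}|D|^{-2\delta}$.
\end{lemma}

\begin{proof}
We bound the factors of $H$ in turn. The factor $1-qu^2$ has norm at most $2$, and its value at $1/q$ is $1-1/q$.

By Lemma \ref{lem:rho}(2), and because $\rho\geq0$ and $\rho(1)=1$,
\[\|B_P\|\leq R:=\frac{1+r}{1-r}\cdot\frac2{1-q^{-\delta}},\qquad B_P(1/q)\geq\frac{1-1/q}{1+1/q}\geq\frac1R.\]
All but finitely many $P$ satisfy $R\leq|P|^\delta$, so $\prod_{P\mid D}R\ll|D|^\delta$.

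It remains to treat $L$ when $e=1$. We use a simple form of Littlewood's argument that the Riemann hypothesis implies the Lindel\"of hypothesis (see \cite{CDDIR} for much finer bounds over function fields). Write $\log L=\sum_{j\geq1}s_ju^j/j$. The Euler product and \eqref{eq:weil} give
\[s_j=\sum_{\deg P\mid j}\chi(P)^{j/\deg P}\deg P=-\sum_i\alpha_i^j.\]
The first expression shows that $|s_j|\leq q^j$, and the second that $|s_j|\leq dq^{j/2}$. Hence $|s_j|\leq(q^j)^\delta(dq^{j/2})^{1-\delta}$, and
\[\|\log L\|\leq d^{1-\delta}\sum_{j\geq1}q^{-j\delta/2}\leq\delta\log|D|+O_{q,\delta}(1).\]
It follows that $\|L\|\leq\exp\|\log L\|\ll|D|^\delta$ and $L(1/q)\geq\exp(-\|\log L\|)\gg|D|^{-\delta}$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\kappa=H(1/q)>0$ and $0<\eps<1/4$. If $0\leq m\leq d/2$ and $e\mid m$, then
\[N_m=\kappa\,\big(q^m+O_{q,\eps}(q^{m/2}|D|^\eps)\big).\]
\end{proposition}

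\begin{proof}
By Lemma \ref{lem:rho} and \eqref{eq:gen}, $H=\sum H_ju^j$ is a series in $u^e$. So \eqref{eq:gen} says that $q^{-m}N_m=\sum_{j\leq m}H_jq^{-j}$, a partial sum of the series defining $\kappa$. By Lemma \ref{lem:H},
\[|q^{-m}N_m-\kappa|\leq\sum_{j>m}|H_j|q^{-j}\leq(qr)^{-m}\|H\|\ll\kappa\,q^{-m/2+m\delta}|D|^{4\delta}.\]
Since $q^m\leq|D|$, it suffices to take $\delta=\eps/5$.
\end{proof}

\section{Proof of the distribution theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All positions lie in $S$, by Proposition \ref{prop:dict} and the last assertion of Lemma \ref{lem:rho}. We may assume that $\eps<1/4$. Put $\eta=|D|^{-1/4+\eps}$. For every $t\in S$,
\begin{equation}\label{eq:M}
\frac{M(t)}{\kappa|D|^{1/2}}=w(t)q^{-t}+O\big(q^{-t/2}\eta\big).
\end{equation}
For $t\leq d/2$, this follows from Propositions \ref{prop:dict} and \ref{prop:count} with $m=d/2-t$. For $t>d/2$, it holds because $M(t)=0$ and $q^{-t}\leq q^{-t/2}\eta$. Summing over $S$ gives
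\begin{equation}\label{eq:h}
\frac{h}{\kappa|D|^{1/2}}=W+O(\eta).
\end{equation}
Here $W$ is one of three positive numbers that depend only on $q$. So once $d$ is large in terms of $q$ and $\eps$, dividing \eqref{eq:M} by \eqref{eq:h} gives $M(t)/h=p(t)+O(q^{-t/2}\eta)$. The finitely many remaining $D$ are absorbed in the implied constant, since $p(t)\ll q^{-t}$ and $M(t)=0$ for $t>d/2$.
\end{proof}

\end{document}
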